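\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wtilde}{\widetilde}

\begin{document}
\title[Point Leaf Maximal Foliations]{A Short Proof of Moreno's Theorem on Point Leaf Maximal Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreno showed that a closed positively curved manifold with a point leaf maximal singular Riemannian foliation is a cohomology CROSS or a finite quotient of one, and he restricted the possible quotients. We give a shorter proof, which uses neither Alexandrov geometry nor the classification of Riemannian submersions of round spheres. One normal disc of the point leaf stratum determines the cohomology ring in low degrees, and periodicity determines the rest.
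\end{abstract}

\maketitle

\section{Introduction}

Grove's symmetry program studies positively curved manifolds through their isometries. One of its basic results concerns \textit{fixed point homogeneous} actions, those which are transitive on the normal spheres of some fixed point component. Grove and Searle \cite{GS1,GS2} proved that a closed, simply connected, positively curved manifold with such an action is diffeomorphic to a compact rank one symmetric space (CROSS). Nienhaus and Wulle \cite{NW} have recently extended this classification to orbifolds.

The hypothesis makes sense without a group. A singular Riemannian foliation (SRF) is \textit{point leaf maximal} if the small normal spheres of some component $F_0$ of its set of point leaves are themselves leaves. Moreno introduced this notion and obtained the following result.

\begin{mtheorem}[Moreno \cite{Mor}]
Suppose that a closed, connected manifold $M$ of positive sectional curvature carries a point leaf maximal SRF.
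\begin{enumerate}
\item If $\pi_1(M)=1$, then $M$ is homeomorphic to a sphere or its integral cohomology ring is that of a CROSS.
\item If $\pi_1(M)\neq1$, then $M$ is homeomorphic to a spherical space form, or it is the quotient by $\ZZ_2$ of a cohomology $\mathbb{CP}^m$ with $m$ odd.
\end{enumerate}
\end{mtheorem}

Here a spherical space form is a topological one: the quotient of $S^n$ by a free action of a finite group. This is the sense in which (2) is proved in \cite[\S3.4]{Mor}, where the conclusion is drawn as soon as the universal cover is known to be homeomorphic to a sphere. Neither that proof nor ours shows that the action is conjugate to a linear one; see the final remark.

The only earlier proof we know is Moreno's. It uses the Alexandrov geometry and the strata of the leaf space to find a soul leaf $L_s$ and to show that all leaves between $F_0$ and $L_s$ are principal. It then applies the classification of Riemannian submersions of round spheres \cite{GG,Wi1} and works through six cases. Circle leaves are handled separately, with theorems from \cite{Ly} and \cite{GR}.

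We need none of these tools, and there are two cases. Let $k+1$ be the codimension of $F_0$, and let $M$ be simply connected. A second variation argument in $M$ shows that $M-F_0$ deformation retracts to $L_s$, and $L_s$ is the base of a fibration of $S^k$. If $\dim L_s=k$, then $M$ is a join of two spheres. If $\dim L_s<k$, then $H^*(M)$ has period $k+1$, and the first period is the cohomology of the mapping cone of $S^k\to L_s$. So in this case neither $F_0$ nor the intermediate leaves have to be identified. Beyond textbook material we quote two classical theorems of topology, due to Browder and Adams, on which the classification of submersions itself rests.

Several ideas are borrowed. The decomposition into two disc bundles follows Grove and Searle, and uses the critical point theory of Grove and Shiohama \cite{GSh}. The fibration of $S^k$ and the use of the Thom isomorphism come from \cite{Mor}, where the mapping cone also appears in one subcase. We compute the cohomology of the cone as one does for Blaschke manifolds \cite{Be}. The periodicity argument is a variant of Wilking's \cite[Lemma 2.2]{Wi2}.

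Section \ref{Pre} lists the facts we quote. In Section \ref{PLM} we construct the decomposition (\ref{Str}), separate the two cases (\ref{sbmfd}), and prove parts (1) and (2) of the Main Theorem (\ref{SC} and \ref{NSC}).

\section{Preliminaries}\label{Pre}

\subsection{Singular Riemannian Foliations}
An SRF $\FF$ of a closed Riemannian manifold $M$ is a partition into connected submanifolds, the \textit{leaves}, subject to two conditions. A geodesic orthogonal to one leaf is orthogonal to every leaf it meets, and the tangent spaces of the leaves are spanned by smooth vector fields on $M$ that are tangent to all leaves. As in \cite{Mor}, leaves are assumed to be closed. We use three basic facts (see \cite[Chapter 6]{Mol}).
\begin{enumerate}
\item[(F1)] The distance to a leaf is constant along every leaf.
\item[(F2)] The nearest point projection to a leaf $L$ restricts to a submersion $L'\to L$ on every leaf $L'$ sufficiently close to $L$.
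\item[(F3)] Each component of the set of point leaves is a closed, totally geodesic submanifold.
\end{enumerate}
A \textit{segment} between two closed sets is a unit speed geodesic realizing their distance.

\subsection{Algebraic Topology}
Coefficients are integral unless stated otherwise. We quote the following.
\begin{enumerate}
\item[(T1)] If a sphere is the total space of a smooth fiber bundle whose base and fiber are connected and of positive dimension, then the fiber is homotopy equivalent to $S^1$, $S^3$ or $S^7$. This is due to Browder (\cite[Theorem 1]{Br1}, proved in \cite{Br2}).
\item[(T2)] If a simply connected closed manifold has cohomology ring $\ZZ[x]/(x^{m+1})$ with $m\geq2$ and $\deg x=d$, then $d\in\{2,4\}$ or $(d,m)=(8,2)$. For $m=2$ this is Adams' Hopf invariant one theorem \cite{Ad}, and for $m\geq3$ it is \cite[Corollary 4L.10]{Ha}.
\end{enumerate}

\section{Point Leaf Maximal SRFs}\label{PLM}

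\subsection{Structure}\label{Str}
At a point leaf $p$, the infinitesimal foliation is the pullback of $\FF$ by $\exp_p$ near the origin. So Moreno's definition reads as follows.

\begin{definition}
The foliation $\FF$ is \textit{point leaf maximal} if its set of point leaves has a component $F_0$ such that $\exp_p(tS_p)$ is a leaf for each $p\in F_0$ and all small $t>0$. Here $S_p\cong S^k$ is the unit sphere in the normal space $\nu_pF_0$.
\end{definition}

We call these small spheres \textit{meridians}. Leaves are nonempty and connected, so $k\geq1$. From now on $(M^n,\FF)$ is as in the Main Theorem, and $\rho=\dist(F_0,\cdot)$. By (F1), $\rho$ is constant on leaves. The first lemma is an elementary case of equifocality \cite{AT}.

\begin{lemma}[Leaf Lemma]
Let $L\subset M-F_0$ be a leaf, let $r=\rho(L)$, and let $p\in F_0$ be at distance $r$ from $L$. Put $\eta_t(v)=\exp_p(tv)$ for $v\in S_p$. Then for $0<t\leq r$ the set $\eta_t(S_p)$ is a leaf on which $\rho=t$, and $\eta_r$ is a submersion of $S_p$ onto $L$. In particular, $\eta_r$ is homotopic in $M-F_0$ to a meridian.
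\end{lemma}

\begin{proof}
By (F1), every point of $L$ is at distance $r$ from $p$. A segment from $p$ to that point is also a segment from $F_0$, so it is orthogonal to $F_0$. Thus $L\subset\eta_r(S_p)$. Conversely, fix $u\in S_p$ with $\eta_r(u)\in L$, and let $v\in S_p$. For small $\epsilon$ the point $\eta_\epsilon(v)$ lies on the leaf of $\eta_\epsilon(u)$, so its distance to $L$ is $r-\epsilon$. The geodesic from $p$ to $\eta_\epsilon(v)$, followed by a segment to $L$, has length $r=\dist(p,L)$ and therefore has no corner. Hence $\eta_r(v)\in L$, and $L=\eta_r(S_p)$.

For $0<t<r$ the same reasoning applies to the leaf of $\eta_t(u)$, which must be $\eta_t(S_p)$. The map $\eta_t$ is a diffeomorphism onto this leaf, because all the geodesics involved minimize beyond time $t$. For $t$ close to $r$, the map $\eta_r$ is $\eta_t$ followed by the nearest point projection to $L$. It is a submersion by (F2).
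\end{proof}

The next lemma takes the place of the concavity of the distance to the boundary of $M/\FF$, a principle due to Cheeger--Gromoll and Perelman. Its proof adapts Wilking's transversal Jacobi construction \cite{Wi3}.

\begin{lemma}[Descent Lemma]
Let $c:[0,r]\to M$ be a segment from $F_0$ to a point $q\notin F_0$. Let $w$ be a unit vector at $q$, orthogonal to the leaf of $q$, with $\ip{w}{c'(r)}\leq0$. Then $\rho(\exp_q(\epsilon w))<r$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
If $\ip{w}{c'(r)}<0$, this follows from the first variation formula. So let $w\perp c'(r)$, and put $p=c(0)$. It suffices to find a field $X\perp c'$ along $c$ with
\[X(0)\in T_pF_0,\qquad X(r)=w,\qquad I(X,X)<0,\]
where $I(X,Y)=\int_0^r\big(\ip{X'}{Y'}-\ip{R(X,c')c'}{Y}\big)\,dt$. Indeed, the curves $t\mapsto\exp_{c(t)}(\epsilon X(t))$ then start on $F_0$ by (F3), and they are shorter than $c$ by the second variation formula.

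Let $\JJ$ be the $k$-dimensional space of Jacobi fields $J\perp c'$ with $J(0)=0$ and $J'(0)\in\nu_pF_0$. Any two of them satisfy $\ip{J_1'}{J_2}=\ip{J_1}{J_2'}$. Hence
\[\VV(t)=\{J(t): J\in\JJ\}\oplus\{J'(t): J\in\JJ,\ J(t)=0\}\]
is an orthogonal sum of dimension $k$. These spaces form a smooth bundle along $c$. To get a frame near $t_0$, extend a basis of $\{J\in\JJ:J(t_0)=0\}$ to a basis of $\JJ$, and divide the fields that vanish at $t_0$ by $t-t_0$.

By the Leaf Lemma, the first summand of $\VV(r)$ is tangent to the leaf of $q$, so it is orthogonal to $w$. Suppose that the second summand is not, say $J(r)=0$ and $\ip{J'(r)}{w}\neq0$. Take any $X\perp c'$ with the required boundary values. Then $X+\lambda J$ has the same boundary values, and
\[I(X+\lambda J,X+\lambda J)=I(X,X)+2\lambda\ip{J'(r)}{w}\]
is negative for a suitable $\lambda$.

We may therefore assume $w\perp\VV(r)$. Extend $w$ to a section $W$ of $(\VV\oplus\mathbb{R}c')^\perp$ that is parallel for the induced connection. Then $|W|=1$ and $W'\in\VV$. Also $W(0)\in T_pF_0$, since $\VV(0)\oplus\mathbb{R}c'(0)=\nu_pF_0$. Let $\chi:[0,r]\to[0,1]$ be smooth with support in $(0,r)$. As $c$ has no interior conjugate points, a basis $J_1,\dots,J_k$ of $\JJ$ is a frame of $\VV$ over $(0,r)$. So there are smooth functions $a_i$ with
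\[\textstyle\sum a_i'J_i=-\chi W',\qquad a_i(r)=0.\]
The field $V=\sum a_iJ_i$ vanishes at both ends. For any $Y$ with $Y(0)\in T_pF_0$, the Jacobi equation and integration by parts give
\[I(V,Y)=\int_0^r\sum a_i'\big(\ip{J_i}{Y'}-\ip{J_i'}{Y}\big)\,dt,\]
because $a_i\ip{J_i'}{Y}$ vanishes at both ends. Using $\ip{J_i'}{W}=-\ip{J_i}{W'}$ and $\ip{J_i'}{J_j}=\ip{J_i}{J_j'}$, we get $I(V,W)=-2\int\chi|W'|^2$ and $I(V,V)=\int\chi^2|W'|^2$. Thus $X=W+V$ satisfies
\[I(X,X)=\int_0^r\big((1-4\chi+\chi^2)|W'|^2-\sec(W,c')\big)\,dt.\]
This is negative if $\chi=1$ outside small enough neighborhoods of $0$ and $r$.
\end{proof}

Fix a leaf $L_s$ on which $\rho$ is maximal. For $q\notin F_0$, let $U_q\subset T_qM$ be the set of final velocities of segments from $F_0$ to $q$. Call a smooth vector field $Z$ on $M-(F_0\cup L_s)$ \textit{admissible} if
\begin{enumerate}
\item[(i)] $Z=\nabla\rho$ near $F_0$, and $Z=-\nabla\dist(L_s,\cdot)$ near $L_s$;
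\item[(ii)] $\ip{Z_q}{u}>0$ for all $q$ and all $u\in U_q$.
\end{enumerate}

\begin{theorem}[Structure Theorem]
Admissible fields exist. Every flow line of an admissible field runs from $F_0$ to $L_s$ in finite time, and $\rho$ strictly increases along it.
\end{theorem}

The proof rests on an angle estimate.

\begin{claim}
Let $\gamma:[0,a]\to M$ be a segment from $q\notin F_0\cup L_s$ to $L_s$. Then $\ip{\gamma'(0)}{u}>0$ for all $u\in U_q$.
\end{claim}

\begin{proof}[Proof of claim]
We first show that $\gamma$ avoids $F_0$. Suppose that it first meets $F_0$ at $t_0\in(0,a)$. For $t$ slightly less than $t_0$, the leaf of $\gamma(t)$ is a meridian by the Leaf Lemma, so it contains a point $y\neq\gamma(t)$. By (F1), $y$ is at distance $t_0-t$ from $\gamma(t_0)$ and at distance $a-t$ from $L_s$. This gives a shortest path from $y$ to $L_s$ with a corner at $\gamma(t_0)$, which is impossible.

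Since $\gamma$ is orthogonal to $L_s$, it is orthogonal to all leaves. At an interior point of $\gamma$, the Descent Lemma applies to at least one of $\pm\gamma'$, so $\rho\circ\gamma$ has no interior minimum. As $\rho(q)\leq\rho(L_s)$, the minimum is attained at $t=0$. The Descent Lemma at $q$ now excludes $\ip{\gamma'(0)}{u}\leq0$.
\end{proof}

\begin{proof}[Proof of theorem]
Condition (ii) is convex, and it is open because limits of segments are segments. By the claim it can be met at every point, and it is met by $-\nabla\dist(L_s,\cdot)$ near $L_s$. It is met by $\nabla\rho$ near $F_0$. A partition of unity now gives an admissible field.

Let $Z$ be any admissible field. By the first variation formula, the right derivative of $\rho$ along $Z$ at $q$ is $\min_{u\in U_q}\ip{Z_q}{u}$. This has a positive lower bound outside small tubes about $F_0$ and $L_s$. So each flow line reaches a tube in finite time in both directions. By (i), it comes from $F_0$ and goes to $L_s$.
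\end{proof}

Let $E$ be the space of flow lines. By (i), taking initial or final directions identifies $E$ with the unit normal bundle of $F_0$ or of $L_s$. The manifold $M$ is the double mapping cylinder of the endpoint maps $F_0\leftarrow E\to L_s$. In particular, the inclusions
\begin{equation}\label{ret}
L_s\hookrightarrow M-F_0,\qquad F_0\hookrightarrow M-L_s \tag{$*$}
\end{equation}
are homotopy equivalences.

\subsection{The Submanifolds $L_s$ and $F_0$}\label{sbmfd}
Apply the Leaf Lemma to $L_s$, and write
\[\eta=\eta_r:S^k\longrightarrow L_s.\]
This is a proper submersion, hence a fiber bundle. Let $\mathcal{L}$ be its fiber.

\begin{prop}
If $M$ is simply connected, then one of the following holds.
\begin{enumerate}
\item[(A)] The map $\eta$ is a diffeomorphism.
\item[(B)] We have $\dim L_s<k$, both $L_s$ and $F_0$ are simply connected, and $\mathcal{L}\simeq S^{d-1}$ with $d=k+1-\dim L_s$.
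\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{ret}, $\pi_1(L_s)=\pi_1(M-F_0)$. By general position, this group is trivial if $k\geq2$, and is normally generated by a meridian if $k=1$. So if $k=1$ and $L_s$ is a circle, then $\eta$ has degree $\pm1$ and (A) holds. In all other cases $L_s$ is simply connected, so $\mathcal{L}$ is connected. If $\dim L_s=k$, this again gives (A).

Let $\dim L_s<k$. The closed $(d-1)$-manifold $\mathcal{L}$ is a homotopy sphere, trivially if $L_s$ is a point and by (T1) otherwise. If $F_0$ is not a point, then $L_s$ has codimension at least $\dim F_0+2\geq3$, so $F_0\simeq M-L_s$ is simply connected.
\end{proof}

\subsection{The Simply Connected Case}\label{SC}
The next two theorems prove part (1) of the Main Theorem.

\begin{theorem}
In case \textup{(A)}, $M$ is homeomorphic to a sphere.
\end{theorem}

\begin{proof}
By \eqref{ret}, $H_k(M-F_0)\cong\ZZ$ is generated by a meridian, and hence by every meridian, as $F_0$ is connected. For any leaf $L\subset M-F_0$, the Leaf Lemma gives a submersion $S^k\to L$ such that the composition
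\[H_k(S^k)\longrightarrow H_k(L)\longrightarrow H_k(M-F_0)\]
is an isomorphism. So $L$ is an orientable $k$-manifold whose fundamental class generates $H_k(M-F_0)$. The projections $L'\to L$ in (F2) are therefore coverings of degree $\pm1$, that is, diffeomorphisms. Hence small normal discs of the leaves serve as charts on $B=(M-F_0)/\FF$, and $\pi:M-F_0\to B$ is a Riemannian submersion.

Take an admissible field $Z$, average $d\pi(Z)$ over each fiber of $\pi$, and lift the result horizontally. The new field satisfies (i), because both distance functions there are constant on leaves. It satisfies (ii), because $U_q$ consists of horizontal vectors and, by the Leaf Lemma, $d\pi(U_q)$ depends only on $\pi(q)$.

The new flow carries leaves onto leaves. So the flow lines that start at a given $p\in F_0$ sweep out a family of leaves, and those near $L_s$ project bijectively to $L_s$. Thus exactly one flow line joins each point of $F_0$ to each point of $L_s$. It follows that $E\cong F_0\times L_s$ and that $M$ is the join $F_0*L_s$. Moreover, $F_0$ is homeomorphic to a fiber of $E\to L_s$, which is a sphere $S^\ell$. Hence $M\cong S^\ell*S^k=S^n$.
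\end{proof}

\begin{theorem}
In case \textup{(B)}, $H^*(M)\cong\ZZ[x]/(x^{m+1})$ with $\deg x=d$. If $m=1$, then $M$ is homeomorphic to a sphere. Otherwise this is the cohomology ring of $\mathbb{CP}^m$, $\mathbb{HP}^m$ or $\mathbb{OP}^2$.
\end{theorem}

\begin{proof}
Throughout we use that $M-F_0\simeq L_s$ has no homology or cohomology in degrees $\geq k$, and that $F_0$ is simply connected, so that its normal bundle is orientable.

\textit{Periodicity.} Let $e\in H^{k+1}(M)$ be the image of the Thom class of $F_0$. Multiplication by $e$ is the composition
\[H^i(M)\longrightarrow H^i(F_0)\overset{\cong}{\longrightarrow}H^{i+k+1}(M,M-F_0)\longrightarrow H^{i+k+1}(M).\]
The last map is bijective for $i\geq0$, by the exact sequence of the pair. The first is bijective for $i\leq n-k-1$, because duality gives $H^j(M,F_0)\cong H_{n-j}(M-F_0)=0$ for $j\leq n-k$. Hence
\begin{equation}\label{per}
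\smile e:H^i(M)\overset{\cong}{\longrightarrow}H^{i+k+1}(M)\qquad\text{for }0\leq i\leq n-k-1. \tag{$**$}
\end{equation}

\textit{The first period.} Let $N=L_s\cup_\eta D^{k+1}$ be the mapping cone of $\eta$. The exponential map on the disc of radius $r$ in $\nu_pF_0$ defines a map $(N,L_s)\to(M,M-F_0)$. The disc meets $F_0$ only at its center, and does so transversally. So the Thom class pulls back to a generator of $H^{k+1}(N,L_s)$. In all other degrees $\leq k+2$, the cohomology of both pairs vanishes, since $H^1(F_0)=0$. By \eqref{ret} and the five lemma, $H^i(M)\to H^i(N)$ is an isomorphism for $i\leq k+1$.

Now $N$ is the Thom space of the orientable spherical fibration $\eta$. Its Thom class $x\in H^d(N)$ gives isomorphisms $\smile x:H^i(L_s)\to\wtilde{H}^{i+d}(N)$. The restriction $H^*(N)\to H^*(L_s)$ is onto, as $H^k(L_s)=0$. Therefore $\wtilde H^*(N)=x\cdot H^*(N)$, and by induction on the degree, $x$ generates the ring $H^*(N)$. Since $H^{k+1}(N)\cong\ZZ$, we have $k+1=jd$ for some $j$, and $1,x,\dots,x^j$ is a basis of $H^*(N)$.

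Regard $x$ as a class in $H^d(M)$. We have shown that $\ZZ[x]\to H^*(M)$ is bijective in degrees $\leq k+1$. Taking $i=0$ in \eqref{per} gives $e=\pm x^j$, and then \eqref{per} shows that the map is bijective in all degrees $\leq n$. Thus $H^*(M)\cong\ZZ[x]/(x^{m+1})$ with $n=md$.

If $m\geq2$, apply (T2). If $m=1$, then $n=d\leq k+1\leq n$. So $L_s$ and $F_0$ are points, and $M$ is the suspension of $E\cong S^{n-1}$.
\end{proof}

\subsection{The Non-simply Connected Case}\label{NSC}
Part (2) of the Main Theorem follows from part (1) by the classical fixed point argument for projective spaces (compare \cite[Section 4.L]{Ha}).

\begin{theorem}
Suppose that $\Gamma=\pi_1(M)$ is nontrivial. Then $\Gamma$ is finite, and either the universal cover $\wtilde M$ is homeomorphic to $S^n$, so that $M\cong S^n/\Gamma$, or $\Gamma=\ZZ_2$ and $\wtilde M$ is a cohomology $\mathbb{CP}^m$ with $m$ odd.
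\end{theorem}

\begin{proof}
By the Bonnet--Myers theorem, $\wtilde M$ is closed and $\Gamma$ is finite. The components of the preimages of the leaves form an SRF of $\wtilde M$. It is point leaf maximal, because the covering is a local isometry. Suppose that $\wtilde M$ is not homeomorphic to a sphere. By Section \ref{SC}, $H^*(\wtilde M)=\ZZ[x]/(x^{m+1})$ with $m\geq2$ and $d=\deg x$ even.

An element $g\neq1$ of $\Gamma$ satisfies $g^*x=\sigma x$ with $\sigma=\pm1$. It has no fixed point, so its Lefschetz number $1+\sigma+\dots+\sigma^m$ is zero. Hence $\sigma=-1$ and $m$ is odd. So $\Gamma$ acts faithfully on $H^d(\wtilde M)\cong\ZZ$, and $\Gamma=\ZZ_2$. Since $m\geq3$, (T2) gives $d\in\{2,4\}$.

Suppose that $d=4$, and reduce modulo $3$. The Steenrod power $P^1x$ is a multiple of $x^2$, so $g^*$ fixes it. But $g^*P^1x=P^1g^*x=-P^1x$, so $P^1x=0$. This contradicts $P^1P^1x=2P^2x=2x^3\neq0$. Hence $d=2$.
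\end{proof}

\begin{rmk}
When $\wtilde M$ is a sphere, the proof gives partial information about linearity. Apply the notation above to $\wtilde M$. In case (B) there are exactly two point leaves, so $\Gamma=\ZZ_2$. In case (A), $F_0$ is the set of all point leaves and $L_s$ is the set where $\rho$ is maximal, so $\Gamma$ preserves both. Averaging the admissible field over $\Gamma$ as well makes the homeomorphism $\wtilde M\cong S^\ell*L_s$ equivariant, where $\Gamma$ acts freely and orthogonally on the unit sphere $S^\ell\subset T_{\pi(L_s)}B$. Thus $\Gamma$ is always the fundamental group of a linear space form, and in case (A) its action on $\wtilde M$ is conjugate to a linear one whenever its action on $L_s\cong S^k$ is. We make no claim about the latter action.
\end{rmk}

\end{document}
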